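\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin={3.5cm, 3.5cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

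\title{Small eigenvalues of Toeplitz matrices and \\
the Szeg\H{o} minimum problem for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the logarithmic integral of a measure on the torus diverges, its Toeplitz
determinants are governed by eigenvalues too small to be seen by Szeg\H{o}'s limit
theorems. We count these eigenvalues for an arbitrary measure, in any dimension,
uniformly in the size of the matrix and in the level. The count is given by the volume
of the cubes in which little mass remains after a set of small capacity is removed. It is
accurate up to factors arbitrarily close to one and a bounded dilation of the size.
This yields two-sided bounds for the errors of linear prediction and interpolation of
every stationary random field on $\bZ^d$.
\end{abstract}

\section{Introduction}

Let $\rho$ be a probability measure on $\bT^d=\bR^d/\bZ^d$. We write $m$ for the Lebesgue
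measure, $|\cdot|$ for the maximum norm on $\bR^d$ and $\bC^d$, and
$\chi_\alpha(x)=e^{2\pi{\rm i}\alpha\cdot x}$. Fix a translation invariant linear order
$\prec$ on $\bZ^d$, for instance the lexicographic one, and set
\[
e_n(\rho)=\dist_{L^2(\rho)}\bigl(1,\ \spn\{\chi_\alpha\colon \alpha\prec 0,\ |\alpha|\le n\}\bigr).
\]
For $d=1$ this is the least norm of a monic polynomial of degree $n$. For any $d$, it is
the error made when a stationary field with spectral measure $\rho$ is predicted linearly
from the part of its past lying within distance $n$. If $\rho'$ is the density of the
absolutely continuous part of $\rho$, then
\[
\lim_{n\to\infty} 2\log e_n(\rho)=\int_{\bT^d}\log\rho'\dd m .
\]
This is due to Szeg\H{o}, Verblunsky and Kolmogorov for $d=1$, see~\cite{GS}, and to Helson
and Lowdenslager~\cite{HL} for $d\ge2$.

Behind this formula stand the eigenvalues of Toeplitz matrices. Let $\cP_n$ be the span of
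$\chi_\alpha$, $\alpha\in\{0,\ldots,n\}^d$, with the norm of $L^2(m)$, and let $N=(n+1)^d$.
Denote by $T_n(\rho)$ the operator on $\cP_n$ with the quadratic form $\int|f|^2\dd\rho$,
and put
\[
\nu_n(t)=\frac1N\,\#\bigl\{\text{eigenvalues of $T_n(\rho)$ that do not exceed $e^{-t}$}\bigr\}.
\]
The size of $|\log e_n(\rho)|$ is controlled by the area under the graph of $\nu_n$.
Szeg\H{o}'s eigenvalue distribution theorem describes $\nu_n(t)$ for fixed $t$. When the
logarithmic integral diverges, however, the area comes from levels $t$ that grow with $n$.

\begin{question}\label{quest}
Let $\rho$ be arbitrary. Estimate $\nu_n(t)$, uniformly in $n$ and $t$, and the decay of
$e_n(\rho)$, in terms of the way $\rho$ distributes its mass.
\end{question}

The part concerning $e_n$ on the circle was raised by Borichev, Kononova and
Sodin~\cite{BKS1}, following~\cite{BSW}. They found the order of $\log e_n$ for weights with
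deep zeroes on a rare set, under regularity conditions on the weight. Gubkin~\cite{Gub}
carried their results over to the real line. In~\cite{BKS2} super-exponential decay of $e_n$
was characterized through logarithmic capacity. Conditions for sub-exponential decay, which
combine capacity with the masses of short intervals, can be found in the book of Stahl and
Totik~\cite[Chapter~4]{ST}. Exact asymptotics of $e_n$ are known for special weights,
starting with Rosenblatt~\cite{Ros}; see the survey~\cite{BaG}.

As for the eigenvalues, B\"ottcher and Grudsky~\cite{BoG} estimated the least one for
various types of zeroes of the symbol. For $t$ proportional to $n$, Finski~\cite{Fin} found
the limit distribution for Toeplitz matrices, and for Toeplitz operators with bounded symbols
on projective manifolds, building on the work of Berman and Boucksom~\cite{BB}. In that
range his results are more precise than ours.

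We give an answer to Question~\ref{quest} for all measures, at all large levels, and in all
dimensions. The idea is that the level $e^{-t}$ is decided on a single scale, namely $t/n$.
Fix a small $\eps>0$. Divide a cube $Q$ into $\lceil e^t\rceil^d$ equal cells. We call $Q$
\emph{$t$-thin} if one can remove a union of cells, of relative capacity at most $\eps^2$, so
that the remaining mass is at most $e^{-t}m(Q)$; the details are in Section~\ref{ss:thin}.
Put
\begin{align*}
\theta_s(t)&=m\bigl\{x\in\bT^d\colon \text{the cube with center $x$ and side $t/s$ is $t$-thin}\bigr\},\\
W_s&=\int_0^\infty\theta_s(t)\dd t .
\end{align*}
These quantities replace $m\{\rho'\le e^{-t}\}$ and $\int\log^+(1/\rho')\dd m$. Our main
result (Theorems~\ref{thm:few} and~\ref{thm:many}) is the pair of inequalities
\begin{align*}
\nu_n\bigl((1+\eps)t\bigr)&\le(1+\eps)\,\theta_{Mn}(t),\\
\nu_n\bigl((1-\eps)t\bigr)&\ge(1-\eps)\,\theta_{n/M}(t)-Ce^{-t},
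\end{align*}
valid for all $\rho$, all $n\ge1$ and all $t\ge C$. Here $M$ and $C$ depend only on $d$ and
$\eps$. Integration in $t$ gives (Theorem~\ref{thm:en})
\[
(1-2\eps)\,W_{n/M}-C\ \le\ 2|\log e_n(\rho)|\ \le\ (1+4\eps)\,W_{Mn}+C .
\]
Thus $W_n$ determines the order of $\log e_n$ when the decay is stretched exponential, and
the exact exponent when $e_n$ decays like a power of $n$. The same count gives two-sided
bounds for the error in Kolmogorov's interpolation problem and for the least eigenvalue of
$T_n(\rho)$.

As a model case, take a density proportional to $\exp(-\dist(x,K)^{-p})$, where $K$ is a
smooth compact submanifold or a self-similar Cantor set of dimension $\gamma<d$. For
$p>d-\gamma$ we get
\[
|\log e_n(\rho)|\simeq n^{\frac{p-d+\gamma}{p+1}} .
\]
Here and in the examples, $\lesssim$ stands for an inequality up to a factor independent of
$n$ and $t$, and $\simeq$ stands for two such inequalities in opposite directions.

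The definition of a thin cube is modelled on Molchanov's criterion for discreteness of the
spectrum of a Schr\"odinger operator, see~\cite{MS}, and on the capacity conditions
of~\cite{ST,BKS2}. The proofs borrow Kovrijkine's division of cubes into good and bad
ones~\cite{Kov}, Landau's counting of eigenvalues by traces~\cite{Lan}, and Demailly's use
of the Ohsawa--Takegoshi theorem to pass from plurisubharmonic functions to holomorphic
ones~\cite{Dem}.

\section{Preliminaries}

Sets, functions and measures on $\bT^d$ are identified with their periodic extensions to
$\bR^d$. A cube is a set $Q(x,\ell)=x+\ell\,[-\frac12,\frac12)^d$, where $\ell$ may exceed $1$,
and $Q_0=Q(0,1)$. The degree of a polynomial is its total degree.

We fix $\eps\in(0,\eps_0]$, where $\eps_0=\eps_0(d)\le 1/(8d)$ is sufficiently small. The
letter $A$ denotes constants depending only on $d$, and $C$ denotes constants depending only
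on $d$ and $\eps$. Without an index, they may change from line to line. The words
``$t$ is large'' mean that $t\ge t_0$, where $t_0$ depends only on $d$, $\eps$, and the
parameter $M$ if it is present.

\subsection{}
Let $p$ be a polynomial of degree $k\ge1$, and let $Q=Q(x,\ell)$. We use the
Bernstein--Walsh inequality
\begin{equation}\label{eq:BW}
|p(z)|\le\bigl(A(1+|z-x|/\ell)\bigr)^k\,\sup_Q|p|,\qquad z\in\bC^d,
\end{equation}
and the Remez inequality of Brudnyi and Ganzburg~\cite{BrG} in the form
\begin{equation}\label{eq:Remez}
m\bigl\{y\in Q\colon |p(y)|\le s^k\sup_Q|p|\bigr\}\le 4d\,s\,m(Q),\qquad s>0 .
\end{equation}
Next, let $g$ be holomorphic in the polydisk $\{|z|<R\}$, $R\ge1$, and let $p$ be its Taylor
polynomial of order $k$ at the origin. Cauchy's estimates for the homogeneous terms give
\begin{equation}\label{eq:Taylor}
\sup_{Q_0}|g-p|\le(2R)^{-k}\sup_{|z|<R}|g| .
\end{equation}

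\subsection{}\label{ss:thin}
The capacity of a subset $F$ of a cube $Q$ is
\[
\capa_Q(F)=\inf_p\Bigl(\frac{\sup_F|p|}{\sup_Q|p|}\Bigr)^{1/\deg p},
\]
where $p$ runs over the non-constant polynomials, and $\capa_Q(\varnothing)=0$. This is the
capacity attached to Siciak's extremal function~\cite{Kli}. If $d=1$, $Q=Q_0$, and $F$ is a
finite union of intervals, it differs from the logarithmic capacity by a factor between $1$
and~$4$. By~\eqref{eq:Remez},
\begin{equation}\label{eq:capmeas}
m(F)\le 4d\,\capa_Q(F)\,m(Q).
\end{equation}

For $t>0$, the \emph{$t$-cells} of $Q$ are the $\lceil e^t\rceil^d$ equal cubes into which
$Q$ splits. The cube $Q$ is \emph{$t$-thin} if there is a union $F$ of its $t$-cells, possibly
empty, such that
\[
\capa_Q(F)\le\eps^2\qquad\text{and}\qquad\rho(Q\setminus F)\le e^{-t}m(Q).
\]
For a given $t$ there are finitely many patterns of cells, so the set of pairs $(x,t)$ for
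which $Q(x,t/s)$ is $t$-thin is a Borel set. Hence $\theta_s(t)$ and $W_s$ are defined for
every real $s>0$.

\subsection{}
Let $\mu$ be a finite positive measure on $\bT^d$. By Fubini's theorem, for every $\ell>0$,
\begin{equation}\label{eq:Fubini}
\int_{\bT^d}\ell^{-d}\mu\bigl(Q(x,\ell)\bigr)\dd m(x)=\mu(\bT^d).
\end{equation}
We also have $\tr T_n(\mu)=N\mu(\bT^d)$, and every orthonormal system $(f_j)$ in $\cP_n$
satisfies
\begin{equation}\label{eq:Bessel}
\sum_j|f_j(x)|^2\le N,\qquad x\in\bT^d .
\end{equation}
The norm of $L^2(\bT^d,\mu)$ is denoted by $\|\cdot\|_\mu$.

\subsection{}\label{ss:OT}
We need the Ohsawa--Takegoshi theorem~\cite{OT} on extension from a point, in the form used
in~\cite[Section~3]{Dem}. Let $\phi$ be plurisubharmonic in $D=\{z\in\bC^d\colon|z|<3\}$, and
let $\phi(y)=0$ at some $y\in D$. Then there is a function $g$ holomorphic in $D$ such that
$g(y)=1$ and $\int_D|g|^2e^{-\phi}\le A$, the integral being taken with respect to volume.
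By the sub-mean value inequality,
\begin{equation}\label{eq:OT}
|g(z)|\le A\,s^{-d}\exp\Bigl(\frac12\sup_{|w-z|<s}\phi(w)\Bigr),\qquad |z|+s\le3 .
\end{equation}

\section{The lower bound for the eigenvalues via local polynomial approximation}

\begin{theorem}\label{thm:few}
There is $M_0=M_0(d,\eps)$ such that, for $M\ge M_0$ and large $t$,
\[
\nu_n\bigl((1+\eps)t\bigr)\le(1+\eps)\,\theta_{Mn}(t)
\]
for every probability measure $\rho$ on $\bT^d$ and every $n\ge1$.
\end{theorem}

\subsection{Cubes that are not thin}
Put $R=6/\eps^2$ and $\eta=\eps/\bigl(5\log(4/\eps^2)\bigr)$.

\begin{lemma}\label{lemma:thick}
Let $t$ be large, and suppose that $Q=Q(x,\ell)$ is not $t$-thin. If an entire function $f$
satisfies
\[
\sup_{|z-x|\le R\ell}|f(z)|\le e^{\eta t}\sup_Q|f|,
\]
then
\[
\int_Q|f|^2\dd\rho\ge e^{-(1+\eps/2)t}\,m(Q)\,\sup_Q|f|^2 .
\]
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lemma:thick}}
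After rescaling, we assume that $Q=Q_0$ and $\sup_Q|f|=1$. Let $k=\lceil\eta t\rceil$ and
$b=(\eps^2/4)^k$. Then $b\ge\frac14\eps^2e^{-\eps t/5}$. Hence, for large $t$,
\[
k\ge2,\qquad b\le\tfrac1{16},\qquad b^2\ge e^{-\eps t/2},\qquad d\,e^{(\eta-1)t}\le b .
\]
By~\eqref{eq:Taylor}, the Taylor polynomial $p$ of $f$ of order $k$ satisfies
$|f-p|\le e^k(2R)^{-k}\le b$ on $Q$. In particular, $\sup_Q|p|\ge\frac12$. By Cauchy's
estimates, the first derivatives of $f$ are bounded by $e^{\eta t}$ on $Q$. So the oscillation
of $f$ on a $t$-cell is at most $d\,e^{(\eta-1)t}\le b$.

Let $F$ be the union of the $t$-cells that meet the set $\{|f|<b\}$. On $F$ we have
$|p|\le3b<\frac12$. If $F$ is not empty, then $p$ is not constant, and
\[
\capa_Q(F)\le(6b)^{1/\deg p}\le(6b)^{1/k}\le\eps^2 .
\]
Since $Q$ is not $t$-thin, $\rho(Q\setminus F)>e^{-t}m(Q)$. It remains to recall that
$|f|^2\ge b^2\ge e^{-\eps t/2}$ on $Q\setminus F$. \hfill$\Box$

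\subsection{Proof of Theorem~\ref{thm:few}}
Let $M\ge 8\pi dR/\eta$ and $\ell=t/(Mn)$. Let $X\subset\bT^d$ be the set of centers of the
$t$-thin cubes of side $\ell$, so that $m(X)=\theta_{Mn}(t)$.

Take $f\in\cP_n$ with $\|f\|_m=1$, and put $f^*(x)=\sup_{|z-x|\le R\ell}|f(z)|$. By
subharmonicity, $f^*(x)^2$ is at most $4^d$ times the mean value of $|f(x+w)|^2$ over the
polydisk $\{|w|<2R\ell\}$. By Parseval's identity, $\|f(\cdot+w)\|_m^2\le e^{4\pi dn|w|}$.
Therefore,
\[
\|f^*\|_m^2\le4^de^{8\pi dRt/M}\le4^de^{\eta t}.
\]
Consider the local averages
\[
S_f(x)=\ell^{-d}\int_{Q(x,\ell)}|f|^2\dd m .
\]
If $x\notin X$, then either $S_f(x)\le e^{-2\eta t}f^*(x)^2$, or Lemma~\ref{lemma:thick}
applies to $Q(x,\ell)$. In both cases,
\[
S_f(x)\le e^{-2\eta t}f^*(x)^2+e^{(1+\eps/2)t}\,\ell^{-d}\int_{Q(x,\ell)}|f|^2\dd\rho .
\]
We integrate this over the complement of $X$ and use~\eqref{eq:Fubini}:
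\[
1-\int_XS_f\dd m\le4^de^{-\eta t}+e^{(1+\eps/2)t}\|f\|_\rho^2 .
\]

Now let $f_1,\ldots,f_Z$ be orthonormal eigenvectors of $T_n(\rho)$ whose eigenvalues do not
exceed $e^{-(1+\eps)t}$. For large $t$, each of them satisfies
$\int_XS_{f_j}\dd m\ge(1+\eps)^{-1}$. By~\eqref{eq:Bessel}, $\sum_jS_{f_j}\le N$. Hence
$Z\le(1+\eps)Nm(X)$. \hfill$\Box$

\section{The upper bound for the eigenvalues via peak functions}

\begin{theorem}\label{thm:many}
There is $M_0=M_0(d,\eps)$ such that, for $M\ge M_0$ and large $t$,
\[
\nu_n\bigl((1-\eps)t\bigr)\ge(1-\eps)\,\theta_{n/M}(t)-Ae^{-t}
\]
for every probability measure $\rho$ on $\bT^d$ and every $n\ge1$. The term $Ae^{-t}$ can be
omitted if $\rho\le e^tm$ or if $e^t\ge(n+1)^d$.
\end{theorem}

There are two difficulties. First, the polynomial that certifies small capacity may have an
arbitrarily large degree, while we can afford only a degree of order $t$. We handle this by
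passing through a plurisubharmonic function. Second, a thin cube of side $\ell$ has to supply
almost all of the $(n\ell)^d$ dimensions it can hold. For this we spend a small part of the
degree $n$ on a single random multiplier that serves all thin cubes at once, and leave the
rest of the degree free.

\subsection{Peak functions}

\begin{lemma}\label{lemma:psh}
There is $\delta=\delta(d,\eps)\in(0,\frac14)$ with the following property. Let $F$ be a union
of $t$-cells of $Q_0$ with $\capa_{Q_0}(F)\le\eps^2$. Then there are a plurisubharmonic
function $v$ on $\bC^d$ and a Borel set $Y\subset\{y\in\bR^d\colon|y|<\frac12-\delta^2\}$ with
$m(Y)\ge1-\eps/10$ such that, for every $y\in Y$, the value $v(y)$ is finite and
\[
v(z)-v(y)\le
\begin{cases}
C, & |z|<3,\\
-1, & \inf_{w\in F}|z-w|\le\frac12e^{-t},\\
\dfrac{\eps}{30(d+2)}, & |z-y|\le2\delta^2 .
\end{cases}
\]
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lemma:psh}}
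Choose a polynomial $q$ of some degree $k\ge1$ such that $\sup_{Q_0}|q|=1$ and
$|q|\le(2\eps^2)^k$ on $F$. Put $v=k^{-1}\log|q|$. The side of a $t$-cell is at least
$\frac12e^{-t}$. Applying~\eqref{eq:BW} to $Q_0$ and to the cells of $F$, we get
\[
v(z)\le A_1\quad\text{if }|z|<3,\qquad
v(z)\le\log(A_2\eps^2)\quad\text{if }\inf_{w\in F}|z-w|\le\tfrac12e^{-t}.
\]
By~\eqref{eq:Remez}, the inequality
\begin{equation}\label{eq:Y1}
v(y)>1+\log(A_2\eps^2)
\end{equation}
holds on $Q_0$ outside a set of measure at most $4d\,e\,A_2\eps^2\le\eps/20$. For such $y$ the
first two bounds of the lemma hold, and $A_1-v(y)\le C$.

For the third bound, denote by $v_\delta(y)$ the mean value of $v$ over the torus
$\{|z_i-y_i|=\delta,\ 1\le i\le d\}$. In one variable, averaging $\log|z-a|$ over the circle
$|z-y|=\delta$ increases its value at $y$ by $\log^+(\delta/|y-a|)$. The integral of this
increment over $y\in\bR$ is at most $2\delta$. The polynomial $q$ has degree at most $k$ in
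each variable, so averaging in one variable after another gives
\[
v_\delta\ge v,\qquad\int_{Q_0}(v_\delta-v)\dd m\le2d\delta .
\]
Let $Y$ consist of the points $y$ with $|y|<\frac12-\delta^2$ that satisfy~\eqref{eq:Y1} and
$v_\delta(y)\le v(y)+\sqrt\delta$. Then
\[
m(Y)\ge1-\eps/20-2d\sqrt\delta-2d\delta^2 .
\]
In the polydisk $\{|z-y|<\delta\}$ the non-negative function $A_1-v$ dominates its Poisson
integral. For $|z-y|\le2\delta^2$ the Poisson kernel is at least
$\bigl(\frac{1-2\delta}{1+2\delta}\bigr)^d\ge1-4d\delta$. Hence, for $y\in Y$ and such $z$,
\[
v(z)\le v_\delta(y)+4d\delta\bigl(A_1-v_\delta(y)\bigr)\le v(y)+\sqrt\delta+4dC\delta .
\]
The constant $C$ here does not depend on $\delta$, so a sufficiently small $\delta$ meets all
the requirements. \hfill$\Box$

\begin{lemma}\label{lemma:peak}
Let $t$ be large, and let $Q=Q(x,\ell)$ be a $t$-thin cube such that
\begin{equation}\label{eq:light}
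\rho\bigl(Q(x,r)\bigr)\le e^tr^d\qquad\text{for all }r\ge\ell .
\end{equation}
Then for every $y\in Q$ outside a set of measure at most $\frac{\eps}{10}\,m(Q)$ there is a
continuous function $f$ on $\bR^d$, with $f(w)=O(|w|^{-d-1})$ at infinity, such that
\[
|f(y)|\ge\frac12,\qquad
\int_{\bR^d}|f|^2\dd m\le e^{\eps t/10}\ell^d,\qquad
\int_{\bR^d}|f|^2\dd\rho\le e^{\eps t/10-t}\ell^d .
\]
The Fourier transform of $f$ is supported by a closed cube of side $C_1t/\ell$, where
$C_1=C_1(d,\eps)$.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lemma:peak}}
We map $Q$ onto $Q_0$ and divide the images of both measures by $\ell^d$. Thus we may assume
that $x=0$ and $\ell=1$; periodicity plays no role here. Let $F$ be the set from the
definition of a thin cube. Take $v$, $Y$, $\delta$ from Lemma~\ref{lemma:psh}, fix $y\in Y$,
and put
\[
U=\{w\in\bR^d\colon|w-y|\le\delta^2\}\subset Q_0 .
\]

Let $g$ be the function from Section~\ref{ss:OT} for the weight $\phi=2(d+2)\,t\,(v-v(y))$.
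Applying~\eqref{eq:OT} with $s=\frac12e^{-t}$, $s=\delta^2$, and $s=1$, we obtain
\[
|g|\le Ae^{-2t}\ \text{ on }F,\qquad
|g|\le Ce^{\eps t/30}\ \text{ on }U,\qquad
|g|\le e^{Ct}\ \text{ on }\{|z|<2\}.
\]
By~\eqref{eq:Taylor}, there is an integer $J$, $t+d\le J\le Ct$, such that the Taylor
polynomial $p$ of $g$ of order $J$ differs from $g$ on $Q_0$ by at most $e^{-2t}$. So, for
large $t$,
\[
|p(y)|\ge\tfrac12,\qquad\sup_F|p|\le e^{-t},\qquad
\sup_U|p|\le Ce^{\eps t/30},\qquad\sup_{Q_0}|p|\le e^{Ct}.
\]

We localize $p$ by setting
\[
f(w)=p(w)\prod_{i=1}^d\Bigl(\frac{\sin L(w_i-y_i)}{L(w_i-y_i)}\Bigr)^{2J}.
\]
Then $f(y)=p(y)$ and $|f|\le|p|$ on $\bR^d$. For real $w\notin U$, put $u=|w-y|/\delta^2>1$,
and note that $1+|w|\le2u$. By~\eqref{eq:BW},
\[
|f(w)|\le e^{Ct}(2Au)^J(L\delta^2u)^{-2J}\le e^{-2t}(1+|w|)^{-J},
\]
provided that $L=L(d,\eps)$ is sufficiently large; here we used that $J\ge t$. Since
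$J\ge d+1$, condition~\eqref{eq:light} gives $\int(1+|w|)^{-2J}\dd\rho\le Ae^t$. We split
$\bR^d$ into $U\cap F$, $U\setminus F$, and the complement of $U$, and get
\[
\int_{\bR^d}|f|^2\dd\rho\le e^{-2t}\,e^t+Ce^{\eps t/15}\,e^{-t}+Ae^{-3t}\le e^{\eps t/10-t}.
\]
In the same way, $\int|f|^2\dd m\le Ce^{\eps t/15}\le e^{\eps t/10}$. Finally, multiplication
by a polynomial does not enlarge the support of the Fourier transform. So $\widehat f$ is
supported by a cube of side $2JL/\pi\le C_1t$. \hfill$\Box$

\subsection{A trace estimate}
For a Borel set $X\subset\bT^d$ and $\ell>0$, put
\[
\omega(y)=\ell^{-d}\int_{Q(0,\ell)}\one_X(y-w)\dd m(w).
\]
Then $0\le\omega\le1$, and for every Borel set $\Omega\subset\bT^d$,
\begin{equation}\label{eq:omega}
\int_\Omega\omega\dd m=\int_X\ell^{-d}\,m\bigl(\Omega\cap Q(x,\ell)\bigr)\dd m(x).
\end{equation}

\begin{lemma}\label{lemma:trace}
The number of eigenvalues of $T_k(\one_\Omega m)$ that exceed $\frac12$ is at least
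\[
(k+1)^d\Bigl(2\int_\Omega\omega\dd m-m(X)-\frac{A\,m(X)}{\sqrt{(k+1)\ell}}\Bigr).
\]
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lemma:trace}}
The operators $T=T_k(\one_\Omega m)$ and $T'=T_k(\omega m)$ lie between $0$ and the identity.
Hence the number in question is at least
\[
\tr\bigl((2T-1)T'\bigr)=(k+1)^d\Bigl(2\int_\Omega\Phi*\omega\dd m-m(X)\Bigr),
\]
where $\Phi$ is the product of $d$ Fej\'er kernels of order $k$. By the definition of $\omega$,
\[
\|\omega(\cdot-w)-\omega\|_{L^1(\bT^d)}\le m(X)\min\bigl(2,\,2d|w|/\ell\bigr).
\]
The integral of $\Phi$ over $\{w\in Q_0\colon|w|>s\}$ is at most $d/((k+1)s)$. Taking
$s=\sqrt{\ell/(k+1)}$, we get
$\|\Phi*\omega-\omega\|_{L^1(\bT^d)}\le A\,m(X)/\sqrt{(k+1)\ell}$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:many}}
Let $M\ge10dC_1/\eps$ and $\ell=Mt/n$. Let $X\subset\bT^d$ be the set of centers of the
$t$-thin cubes of side $\ell$ that satisfy~\eqref{eq:light}. We always have
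$\rho(Q(x,r))\le(r+1)^d$. So, for large $t$, condition~\eqref{eq:light} can fail only for
$r<1$, and the Hardy--Littlewood maximal inequality gives
\[
m(X)\ge\theta_{n/M}(t)-Ae^{-t}.
\]
If $\rho\le e^tm$, or if $e^t\ge(n+1)^d\ge(1+1/\ell)^d$, then~\eqref{eq:light} holds for all
$x$, and $m(X)=\theta_{n/M}(t)$. Put $Z=N\nu_n((1-\eps)t)$. It suffices to prove that
$Z\ge(1-\eps)Nm(X)$, and we may assume that $m(X)>0$.

We split the degree as $n=n_1+n_2$ with $n_1=\lfloor\eps n/(10d)\rfloor$, and put
$N_i=(n_i+1)^d$. Then
\begin{gather*}
n_1+1\ge C_1t/\ell,\qquad N\le CN_1,\qquad N_1\ell^d\le(2Mt)^d,\\
N_2\ge(1-\eps/10)N,\qquad(n_2+1)\ell\ge Mt/2 .
\end{gather*}

\subsubsection{Eigenvectors of small degree}
Let $E$ be the span of the eigenvectors of $T_{n_1}(\rho)$ whose eigenvalues do not exceed
$e^{-(1-\eps/5)t}$. Since $E\subset\cP_n$, the minimax principle gives $\dim E\le Z$. Let
$(g_j)$ be an orthonormal basis of $E$, and let $\cK=\sum_j|g_j|^2$. We claim that, for every
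$x\in X$,
\begin{equation}\label{eq:kernel}
\cK(y)\ge e^{-\eps t/5}N_1
\end{equation}
for all $y\in Q(x,\ell)$ outside a set of measure at most $\frac{\eps}{10}\ell^d$.

Split $P\in\cP_{n_1}$ into its projection onto $E$ and a remainder. The squared
$L^2(m)$-norm of the remainder is at most $e^{(1-\eps/5)t}\|P\|_\rho^2$. Together
with~\eqref{eq:Bessel}, this gives
\begin{equation}\label{eq:split}
|P(y)|^2\le2\cK(y)\|P\|_m^2+2N_1e^{(1-\eps/5)t}\|P\|_\rho^2 .
\end{equation}
Take $y$ and $f$ from Lemma~\ref{lemma:peak}. Multiplying $f$ by a character of $\bR^d$, we
place the support of $\widehat f$ in $[0,n_1+1]^d$. By the Poisson summation formula, for
$\tau\in(0,1)^d$ the function
\[
P_\tau(w)=\sum_{j\in\bZ^d}f(w+j)\,e^{-2\pi{\rm i}\tau\cdot(w+j)}
=\sum_{\alpha\in\bZ^d}\widehat f(\alpha+\tau)\chi_\alpha(w)
\]
belongs to $\cP_{n_1}$. By Parseval's identity,
$\int|P_\tau(w)|^2\dd\tau=\sum_j|f(w+j)|^2$ for every $w$. We apply~\eqref{eq:split} to
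$P_\tau$ and integrate in $\tau$:
\[
\frac14\le|f(y)|^2\le2(2Mt)^d\Bigl(\frac{\cK(y)}{N_1}\,e^{\eps t/10}+e^{-\eps t/10}\Bigr).
\]
For large $t$, this yields~\eqref{eq:kernel}.

\subsubsection{The random multiplier}
Let $\zeta_j$ be independent standard complex Gaussian variables. Put
\[
g=N_1^{-1/2}\sum_j\zeta_jg_j,\qquad b=e^{-2\eps t/5},\qquad\Omega=\{|g|^2\ge b\}.
\]
The value $g(y)$ is complex Gaussian with variance $\cK(y)/N_1$. So
$\bP\{y\notin\Omega\}\le e^{-\eps t/5}$ whenever~\eqref{eq:kernel} holds.
By~\eqref{eq:omega},
\[
\bE\int_\Omega\omega\dd m\ge\bigl(1-\eps/10-e^{-\eps t/5}\bigr)m(X).
\]
Let $V_1\subset\cP_{n_2}$ be the span of the eigenvectors of $T_{n_2}(\one_\Omega m)$ whose
eigenvalues exceed $\frac12$. By Lemma~\ref{lemma:trace}, for large $t$,
\[
\bE\dim V_1\ge(1-\eps/4)N_2\,m(X).
\]
Let $V_2\subset\cP_{n_2}$ be the span of the eigenvectors of $T_{n_2}(|g|^2\rho)$ whose
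eigenvalues do not exceed $\frac12be^{-(1-\eps)t}$. The trace of this operator is
$N_2\|g\|_\rho^2$, and $\bE\|g\|_\rho^2\le e^{-(1-\eps/5)t}Z/N_1$. Therefore,
\[
\bE\codim V_2\le\frac2b\,e^{(1-\eps)t}\,\frac{N_2}{N_1}\,e^{-(1-\eps/5)t}Z
\le Ce^{-2\eps t/5}Z .
\]
For $P\in V_1\cap V_2$ we have $gP\in\cP_n$ and
\[
\|gP\|_m^2\ge\tfrac12b\|P\|_m^2,\qquad
\|gP\|_\rho^2\le\tfrac12be^{-(1-\eps)t}\|P\|_m^2\le e^{-(1-\eps)t}\|gP\|_m^2 .
\]
By the minimax principle, $Z\ge\dim(V_1\cap V_2)\ge\dim V_1-\codim V_2$. Taking expectations,
we arrive at
\[
\bigl(1+Ce^{-2\eps t/5}\bigr)Z\ge(1-\eps/4)(1-\eps/10)\,Nm(X).
\]
For large $t$, this gives $Z\ge(1-\eps)Nm(X)$. \hfill$\Box$

\section{Prediction and interpolation via Gram matrices}

In this section $C_M$ denotes constants depending only on $d$, $\eps$, and $M$. Both sides of
an inequality may be infinite.

\begin{theorem}\label{thm:en}
There is $M_1=M_1(d,\eps)$ such that, for $M\ge M_1$, every probability measure $\rho$ on
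$\bT^d$, and every $n\ge1$,
\[
(1-2\eps)\,W_{n/M}-C_M\le2|\log e_n(\rho)|\le(1+4\eps)\,W_{Mn}+C_M .
\]
The same bounds hold for $-N^{-1}\log\det T_n(\rho)$.
\end{theorem}

Taking $M$ to be a power of $2$, we get the following.

\begin{corollary}
Let a positive sequence $\psi(n)$ increase to infinity, with $\psi(2n)=O(\psi(n))$. Then
$|\log e_n(\rho)|=O(\psi(n))$ if and only if $W_n=O(\psi(n))$, and the same is true with $o$
in place of $O$. If $\psi(2n)/\psi(n)\to1$, for instance if $\psi(n)=\log(n+1)$, then
\[
\limsup_{n\to\infty}\frac{2|\log e_n(\rho)|}{\psi(n)}
=\lim_{\eps\to0}\ \limsup_{n\to\infty}\frac{W_n}{\psi(n)}\,.
\]
\end{corollary}

The next two quantities depend on the individual small eigenvalues, and not only on their
product. One is the least eigenvalue $\la_n$ of $T_n(\rho)$. The other is the interpolation
error
\[
\widetilde e_n(\rho)=\dist_{L^2(\rho)}\bigl(1,\ \spn\{\chi_\alpha\colon0<|\alpha|\le n\}\bigr),
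\]
for which Kolmogorov's theorem gives $\widetilde e_n(\rho)^{-2}\to\int(1/\rho')\dd m$. Put
$t^*_s=\sup\{t\colon\theta_s(t)>0\}$, with $\sup\varnothing=0$.

\begin{theorem}\label{thm:interp}
In the setting of Theorem~\ref{thm:en},
\[
\frac12\int_0^\infty e^{(1-\eps)t}\theta_{n/M}(t)\dd t-C_M\le\widetilde e_n(\rho)^{-2}
\le A\int_0^\infty e^{(1+\eps)t}\theta_{Mn}(t)\dd t+C_M .
\]
Furthermore, $|\log\la_n|\le(1+\eps)t^*_{Mn}+C_M$. If $t^*_{n/M}>d\log(n+1)+C_M$, then also
$|\log\la_n|\ge(1-\eps)t^*_{n/M}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:en}}
Put $L_n=-N^{-1}\log\det T_n(\rho)$. The eigenvalues of $T_n(\rho)$ have mean value $1$, so
the mean value of their $\log^+$ is at most $1$. Hence,
\[
\int_0^\infty\nu_n(t)\dd t-1\le L_n\le\int_0^\infty\nu_n(t)\dd t .
\]
Let $M_0$ serve both Theorem~\ref{thm:few} and Theorem~\ref{thm:many}. Integrating their
estimates in $t$, we get, for $M\ge M_0$,
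\begin{equation}\label{eq:det}
(1-\eps)^2W_{n/M}-C_M\le L_n\le(1+\eps)^2W_{Mn}+C_M .
\end{equation}

The determinant of $T_n(\rho)$ is a Gram determinant. It equals the product, over
$\alpha\in\{0,\ldots,n\}^d$, of the squared distances in $L^2(\rho)$ from $\chi_\alpha$ to the
span of those $\chi_\beta$ with $\beta\prec\alpha$ that lie in $\cP_n$. Multiplication by
$\chi_{-\alpha}$ is an isometry, so each factor is at least $e_n(\rho)^2$. In the same product
for $T_{kn}(\rho)$, $k\ge3$, the factors with $\alpha\in\{n,\ldots,(k-1)n\}^d$ are at most
$e_n(\rho)^2$, and all the others are at most $1$. Thus,
\[
L_n\le2|\log e_n(\rho)|\le(1-2/k)^{-d}L_{kn}.
\]
Choose $k$ with $(1-2/k)^{-d}\le1+\eps$, and let $M_1=kM_0$. It remains to
use~\eqref{eq:det}, replacing $n$ and $M$ by $kn$ and $M/k$ in the upper bound, and to note
that $(1+\eps)^3\le1+4\eps$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:interp}}
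The diagonal entry of $T_n(\rho)^{-1}$ at $\alpha$ is the inverse squared distance from
$\chi_\alpha$ to the span of the other characters in $\cP_n$. So it is at most
$\widetilde e_n(\rho)^{-2}$. For $T_{3n}(\rho)^{-1}$, the entries with
$\alpha\in\{n,\ldots,2n\}^d$ are at least $\widetilde e_n(\rho)^{-2}$. Since
$N^{-1}\tr T_n(\rho)^{-1}=\int_\bR e^t\nu_n(t)\dd t$, we have
\[
\int_0^\infty e^t\nu_n(t)\dd t\le\widetilde e_n(\rho)^{-2}
\le3^d\Bigl(1+\int_0^\infty e^t\nu_{3n}(t)\dd t\Bigr).
\]
These bounds also hold for singular matrices: if $T_n(\rho)$ is singular, then
$\widetilde e_n(\rho)=0$, and if $T_{3n}(\rho)$ is singular, then the right-hand side is
infinite. Now Theorems~\ref{thm:few} and~\ref{thm:many} give the first assertion; the error
term $Ae^{-t}$ contributes a convergent integral. They also give the second one, because
$\nu_n(t)>0$ exactly when $t\le|\log\la_n|$. \hfill$\Box$

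\section{Examples}

From now on $M=M_1(d,\eps)$, and the constants $C$ may also depend on the measure under
consideration. Let $H\colon\bT^d\to[0,+\infty]$ be a Borel function, and put
\[
I(a)=\int_{\bT^d}\min(H,a)\dd m=\int_0^am\{H>t\}\dd t .
\]
This function is concave, so $I(Ca)\le C\,I(a)$ for $C\ge1$. Two simple tests for thinness
will be enough for weights.

Suppose first that ${\rm d}\rho\ge c\,e^{-H}\dd m$ with $0<c\le 1$, and put
$C_0=\log(2/(c\eps))$. Let $Q$ be $t$-thin. By~\eqref{eq:capmeas}, the removed set $F$ has
measure at most $\frac\eps2m(Q)$. By the bound on $\rho(Q\setminus F)$, so does the part of
$Q\setminus F$ where $H\le t-C_0$. Thus,
\begin{equation}\label{eq:test1}
m\bigl(Q\cap\{H>t-C_0\}\bigr)\ge(1-\eps)\,m(Q).
\end{equation}
By~\eqref{eq:Fubini}, it follows that
\begin{equation}\label{eq:test1a}
\theta_s(t)\le(1-\eps)^{-1}m\{H>t-C_0\}.
\end{equation}
Therefore, by Theorem~\ref{thm:en},
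\begin{equation}\label{eq:cut}
2|\log e_n(\rho)|\le(1+7\eps)I(b)+C\qquad\text{if $\theta_{Mn}(t)=0$ for all $t\ge b$}.
\end{equation}

Suppose next that $B=\int e^H\dd\rho<\infty$. If $H\ge(1+\eps)t$ on a cube $Q$ that is not
$t$-thin, then $\rho(Q)>e^{-t}m(Q)$, and so $\int_Qe^H\dd\rho>e^{\eps t}m(Q)$.
By~\eqref{eq:Fubini} and Chebyshev's inequality,
\begin{equation}\label{eq:test2}
\theta_s(t)\ge m\bigl\{x\colon H\ge(1+\eps)t\text{ on }Q(x,t/s)\bigr\}-Be^{-\eps t}.
\end{equation}

\subsection{General weights}

\begin{corollary}\label{cor:weights}
{\rm (i)} Let ${\rm d}\rho\ge c\,e^{-H}\dd m$, and let $a\ge1$ satisfy
$m\{H>a\}\le\min\bigl(\frac12,(a/n)^d\bigr)$. Then $|\log e_n(\rho)|\lesssim1+I(a)$.

\smallskip\noindent{\rm (ii)} Let $\int e^H\dd\rho<\infty$, and let
$H_n(x)=\inf_y\bigl(H(y)+n|x-y|\bigr)$. Then
\[
\int_{\bT^d}H_n\dd m\lesssim1+|\log e_n(\rho)| .
\]
\end{corollary}

For $d=1$, part~(i) is Theorem~2 of~\cite{BKS1}. Part~(ii) plays the role of Theorems~4 and~9
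there, and needs no regularity of $H$.

To prove (i), let $\ell=t/(Mn)$. The set $\{H>a\}$ occupies at most the fraction
\[
(1+1/\ell)^d\,m\{H>a\}\le\bigl(2^{-1/d}+Ma/t\bigr)^d
\]
of any cube of side $\ell$. For $t\ge Ca$ this is incompatible with~\eqref{eq:test1},
and~\eqref{eq:cut} applies. To prove (ii), note that $H\ge2t$ on $Q(x,Mt/n)$ whenever
$H_n(x)\ge(M+2)t$. Then integrate~\eqref{eq:test2} with $s=n/M$, and use
Theorem~\ref{thm:en}. \hfill$\Box$

\subsection{Measures with deep zeroes on a porous set}
A non-empty compact set $K\subset\bT^d$ is porous if, for some $\kappa>0$, every cube of side
$\ell\le1$ contains a cube of side $\kappa\ell$ that misses $K$. Below, $\dist$ is the
Euclidean distance.

\begin{theorem}\label{thm:porous}
Let $K$ be porous, and let $h$ be any decreasing homeomorphism of $(0,\infty)$ onto itself.
Let $H=h(\dist(\cdot,K))$, and let $\rho$ have a density proportional to $e^{-H}$. Then
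\[
1+|\log e_n(\rho)|\simeq1+I(a),
\]
where $a=a(n)$ is defined by $h(a/n)=a$. If, moreover, $I(b)\to\infty$ and $I(2b)/I(b)\to1$ as
$b\to\infty$, then
\[
2|\log e_n(\rho)|=(1+o(1))\,I(a),\qquad n\to\infty .
\]
\end{theorem}

When $d=1$ and $K$ is a point, the first assertion was proved in~\cite[Theorem~14]{BKS1} under
additional conditions on $h$.

\subsubsection{Proof of Theorem~\ref{thm:porous}}
Note that $a(n)$ increases to infinity. Let $\eps<(\kappa/4)^d$. In any cube of side $\ell$,
the points at distance at least $\frac\kappa4\min(\ell,1)$ from $K$ occupy at least the
fraction $(\kappa/4)^d$. If the cube is $t$-thin, then~\eqref{eq:test1} gives
\[
h\bigl(\tfrac\kappa4\min(\ell,1)\bigr)>t-C_0 .
\]
For $\ell=t/(Mn)$ and $t\ge4Ma/\kappa$, the left-hand side is at most $\max(a,h(\kappa/4))$.
Hence $\theta_{Mn}(t)=0$ for $t\ge Ca$, and~\eqref{eq:cut} applies with $b=Ca$.

In the other direction, we use Kneser's inequality
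\[
m\{\dist(\cdot,K)<(1-\eps)r\}\ge(1-\eps)^d\,m\{\dist(\cdot,K)<r\}.
\]
For finite $K$ it holds because each Voronoi cell is star-shaped about its point of $K$. The
general case follows by taking finite subsets that increase to a dense subset of $K$. Now let
$u=(1+\eps)t\le\eps a/(M\sqrt d)$ and $r=h^{-1}(u)$. Then $r\ge a/n$, and the diameter of
$Q(x,Mt/n)$ is at most $\eps r$. So $H\ge u$ on this cube whenever $\dist(x,K)<(1-\eps)r$.
By~\eqref{eq:test2},
\begin{equation}\label{eq:porous}
\theta_{n/M}(t)\ge(1-\eps)^d\,m\{H>(1+\eps)t\}-Be^{-\eps t}.
\end{equation}
Altogether,
\[
(1-A\eps)\,I(a/C)-C\le2|\log e_n(\rho)|\le(1+7\eps)\,I(Ca)+C .
\]
The first assertion follows from the concavity of $I$. To get the second one, let $n\to\infty$
and then $\eps\to0$. \hfill$\Box$

\subsubsection{Power zeroes}
Suppose in addition that $m\{\dist(\cdot,K)<r\}\simeq r^{d-\gamma}$ for $r\le1$, and take
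$h(r)=r^{-p}$. Then $a=n^{p/(p+1)}$, and for $p>d-\gamma$ we get the formula from the
Introduction. Estimates~\eqref{eq:test1a} and~\eqref{eq:porous}, combined with
Theorems~\ref{thm:few} and~\ref{thm:many}, also locate the eigenvalues:
\[
\nu_n(t)\simeq t^{-(d-\gamma)/p}\quad\text{for }C\le t\le a/C,\qquad
\nu_n(t)=0\quad\text{for }t\ge Ca .
\]

If $K$ is a point and $h(r)=br^{-d}$, then $I(a)=bv_d\log a+O(1)$, where $v_d$ is the volume of
the Euclidean unit ball. Hence,
\[
e_n(\rho)^2=n^{-\frac{d}{d+1}bv_d+o(1)} .
\]
For $d=1$ this agrees with the power law in Rosenblatt's example~\cite{Ros}.

\subsection{Singular measures}
In the examples above, capacity entered only through~\eqref{eq:capmeas}. Here is one where it
decides the answer. Let $\sigma$ be a probability measure on $[0,1)^d$. Let $\sigma_j$ be
obtained by placing a rescaled copy of $\sigma$, of mass $2^{-jd}$, in each dyadic cube of side
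$2^{-j}$. Given $\beta>0$, consider the probability measure
\[
\rho=c\sum_{j\ge0}\exp(-2^{\beta j})\,\sigma_j .
\]

\begin{corollary}\label{cor:singular}
Suppose that the $r$-neighbourhood of the support of $\sigma$ has measure $O(r^\varkappa)$ as
$r\to0$, for some $\varkappa>0$. Suppose also that, for some $B$ and every non-zero
polynomial~$p$,
\begin{equation}\label{eq:sigma}
\int\log|p|\dd\sigma\ge\log\sup_{[0,1)^d}|p|-B\deg p .
\end{equation}
Then $1+|\log e_n(\rho)|\simeq n^{\beta/(1+\beta)}$.
\end{corollary}

\subsubsection{Proof of Corollary~\ref{cor:singular}}
Let $t\ge C$, and let $j$ be the largest integer with $2^{\beta j}\le t/2$. Take a cube $Q$ of
side at least $4\cdot2^{-j}$. The union $Q'$ of the dyadic cubes of side $2^{-j}$ contained in
$Q$ has $\sigma_j(Q')=m(Q')\ge2^{-d}m(Q)$. If $\sup_Q|p|=1$, then~\eqref{eq:sigma}, applied in
each of these cubes, and~\eqref{eq:Remez} give
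\[
\int_{Q'}\log|p|\dd\sigma_j\ge\int_{Q'}\log|p|\dd m-B\,m(Q)\deg p\ge-(A+B)\,m(Q)\deg p .
\]
Hence every Borel set $F\subset Q$ with $\capa_Q(F)\le\eps^2$ satisfies
\[
\sigma_j(F\cap Q')\le\frac{A+B}{\log(1/(2\eps^2))}\,m(Q)\le2^{-d-1}m(Q),
\]
provided that $\eps$ was chosen small enough. Then
$\rho(Q\setminus F)\ge c\,2^{-d-1}e^{-t/2}m(Q)$, and $Q$ is not $t$-thin. Since
$2^{-j}\simeq t^{-1/\beta}$, we get $\theta_s(t)=0$ for $t\ge C(1+s^{\beta/(1+\beta)})$.

Now let $j$ be the least integer with $2^{\beta j}\ge2t$, and let $\ell\le t^{-1/\beta}/C$. The
centers of the cubes of side $\ell$ that meet the support of some $\sigma_i$, $i<j$, form a set
of measure $\lesssim\sum_{i<j}(2^i\ell)^\varkappa$. This is at most $\frac12$ if $C$ is large.
The remaining terms of $\rho$ have total mass $\lesssim e^{-2t}$. By~\eqref{eq:Fubini}, they
give $Q(x,\ell)$ a mass larger than $e^{-t}\ell^d$ only for $x$ in a set of measure
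$\lesssim e^{-t}$. So $\theta_s(t)\ge\frac14$ for $C\le t\le s^{\beta/(1+\beta)}/C$. It remains
to apply Theorem~\ref{thm:en}. \hfill$\Box$

\medskip
Condition~\eqref{eq:sigma} holds for any product of measures on $[0,1)$ whose logarithmic
potentials are bounded on $[0,1]$: one factors $p$ in one variable at a time. In particular,
it holds for products of Cantor measures of arbitrarily small positive dimension.

On the other hand, let $\sigma$ be the uniform measure on the face $\{x_1=0\}$, of dimension
$d-1$. Then $1+|\log e_n(\rho)|\simeq n^\beta$. Indeed, the polynomials
$1-e^{\pm2\pi{\rm i}2^jx_1}$ vanish on the supports of $\sigma_0,\ldots,\sigma_j$, and one of
them is admissible for $e_n$ when $2^j\le n$. In the opposite direction, $e_n(\sigma_j)=1$ when
$2^j>2n$. Thus, for $d\ge2$, copies of a Cantor dust of very small dimension obstruct
prediction far more than copies of a hyperplane carrying the same masses.

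\medskip
We close with what the method does not give. Because of the dilation $M$, it identifies the
constant in front of $\log e_n$ only when $|\log e_n|$ varies slowly. In the stretched
exponential range we obtain the order, but not the constant. For regular weights, that constant
should be described by weighted extremal functions, as it is at the exponential level
in~\cite{BB,Fin}.

\end{document}
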